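\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bB}{{\mathcal B}}
\newcommand{\iI}{{\mathcal I}}
\newcommand{\jJ}{{\mathcal J}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\qQ}{{\mathcal Q}}
\newcommand{\uU}{{\mathcal U}}
\newcommand{\zZ}{{\mathcal Z}}
\newcommand{\Ehr}{{\rm Ehr}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bDelta}{\boldsymbol\Delta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
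\title[Ehrhart-Zeta duality by reduction to chains]
{Ehrhart-Zeta duality for preorders\\ by reduction to chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Mathematics Subject Classifications}: 52B20, 05A15, 06A07}
\thanks{\textit{Key words and phrases}. Preorder polytope, Ehrhart
polynomial, zeta polynomial, inclusion-exclusion, binary matrix.}

\begin{abstract}
A short and self-contained proof is given of the main results of
Athanasiadis and Chapoton on preorder polytopes, including Ehrhart-Zeta
duality. Inclusion-exclusion reduces the problem to total preorders,
for which it is solved by the stars and bars correspondence. The duality
is thereby explained as the exchange of zeros and ones in a binary
matrix. No triangulations, mixed subdivisions or matching theorems are
used, and the conjectured two-parameter form of the duality is obtained
by the same argument.
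\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Preorder polytopes were defined by Athanasiadis and Chapoton \cite{AC26}
in order to extend the arbor polytopes of \cite{Cha25}. This paper gives
an elementary proof of the two main theorems of \cite{AC26}. We begin
with their statements (the terminology is explained in
Section~\ref{sec:pre}).

Let $\tau$ be a preorder on a set $E$ with $n \ge 1$ elements, and write
$\bx(A) = \sum_{e \in A} x_e$ for $\bx \in \RR^E$ and $A \subseteq E$.
The \emph{preorder polytope} of $\tau$ is
\[ \qQ_\tau = \{ \bx \in \RR^E_{\ge 0} : \bx(\iI) \le |\iI|
   \text{ for every order ideal $\iI$ of $\tau$} \}. \]
Its lattice points, ordered coordinatewise, form a poset $P_\tau$. The
dual preorder is denoted by $\tau^\ast$.

\begin{theorem} \label{thm:a}
{\rm (\cite[Theorem~1.4]{AC26})}
The polytope $\qQ_\tau$ has dimension $n$, has integer vertices and is
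unimodularly equivalent to a generalized permutohedron.
\end{theorem}

\begin{theorem} \label{thm:b}
{\rm (\cite[Theorem~1.5]{AC26})}
The following hold for every preorder $\tau$ on $E$.
\begin{itemize}
\item[{\rm (a)}]
We have
\begin{equation} \label{eq:ehr}
\Ehr(\qQ_\tau, t) = \sum_{\ba \in P_{\tau^\ast}} \, \prod_{e \in E}
\binom{t+a_e-1}{a_e}
\end{equation}
and, in particular, $|P_\tau| = |P_{\tau^\ast}|$. The normalized volume
of $\qQ_\tau$ counts the words in $E^n$ which have at least $|\iI|$
letters in $\iI$, for each order ideal $\iI$ of $\tau$.

\item[{\rm (b)}]
{\rm (Ehrhart-Zeta duality)} We have
$\Ehr(\qQ_\tau, t) = \zZ(P_{\tau^\ast}, t+1)$.
\end{itemize}
\end{theorem}

In \cite{AC26}, Theorem~\ref{thm:b} is deduced from Postnikov's formula
for the number of lattice points in a Minkowski sum of simplices
\cite[Theorem~11.3]{Pos09}, which in turn rests on fine mixed
subdivisions and triangulations of root polytopes. Later work on the
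enumeration of lattice points of general preorder polytopes
\cite{DHLTW26, Tha26, Zho26} also relies on this theory, or on its
application to transversal matroids by Oh \cite{Oh13}. A direct
bijective proof was found for chains (total preorders) by Athanasiadis
\cite[Section~4]{Ath26}.

Our point is that the case of chains implies the general one. It is
convenient to prove a symmetric statement. For positive integers $k$ and
$\ell$ let, as in \cite[Section~4.2]{AC26}, $\nabla_\tau(k,\ell)$ count
the $k$-multichains of lattice points of $\ell \qQ_\tau$. Let
$\bB_\tau(k,\ell)$ be the set of $0/1$ matrices, with rows indexed by
$E$ and with $k+\ell$ columns, which have exactly $\ell n$ ones and
whose vector of row sums lies in $\ell \qQ_\tau$.

\begin{theorem} \label{thm:c}
For every preorder $\tau$ and all positive integers $k, \ell$,
\[ \nabla_\tau(k,\ell) = |\bB_\tau(k,\ell)| =
   |\bB_{\tau^\ast}(\ell,k)| = \nabla_{\tau^\ast}(\ell,k). \]
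\end{theorem}

Theorem~\ref{thm:b} is essentially the case $k=1$. The equality of the
two outer terms is \cite[Conjecture~4.2]{AC26}, which is verified for
chains in \cite[Proposition~4.3]{AC26}. It could also be derived from
Postnikov's formula, by taking $k$ copies of each coordinate, so our
contribution lies in the proof.

The ingredients of this proof have precedents. The inclusion-exclusion
relation of Lemma~\ref{lem:split} is the counterpart for preorder
polytopes of a relation among cones of preorders, used by Boussicault,
F\'eray, Lascoux and Reiner \cite[Section~3]{BFLR12}. The fact that
total preorders suffice to span the indicator functions of such cones
appears in the work of Ardila and Sanchez \cite[Section~9]{AS23}. Our
bijection for chains is a variant of those in \cite{Ath26, AC26}. For
$k=1$, the count by binary matrices is equivalent to a formula of
Thawinrak \cite[Corollary~3.1]{Tha26}. None of these results is assumed
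here.

Section~\ref{sec:pre} fixes terminology. Section~\ref{sec:basic} proves
Theorem~\ref{thm:a} and carries out the reduction to chains.
Theorems~\ref{thm:c} and~\ref{thm:b} are proven, in this order, in
Section~\ref{sec:Ehrhart}.

\section{Preliminaries}
\label{sec:pre}

This section collects the definitions we need; see \cite{Sta12, Pos09}
for background. We set $\NN = \{0, 1, 2,\dots\}$ and
$[s] = \{1, 2,\dots,s\}$.

\subsection{Preorders}

A \emph{preorder} $\tau$ on $E$ is a relation $\le$ which is reflexive
and transitive. It is a \emph{chain} if any two elements are comparable;
distinct elements $a, b$ are allowed to satisfy both $a \le b$ and
$b \le a$. A set $\iI \subseteq E$ is an \emph{order ideal} if
$a \le b$ and $b \in \iI$ imply $a \in \iI$. Unions and intersections of
order ideals are order ideals. Reversing all relations gives the
\emph{dual} $\tau^\ast$, whose order ideals are the complements of those
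of $\tau$. We write $\uU(e) = \{f \in E : e \le f\}$.

\subsection{Multichains}
\label{sec:multichains}

A \emph{$k$-multichain} in a poset $P$ is a sequence
$p_1 \le \cdots \le p_k$ of its elements. For finite $P$, their number
is the value $\zZ(P,k+1)$ of the \emph{zeta polynomial}.

A $k$-multichain $\bp_1 \le \cdots \le \bp_k$ in $\NN^E$ is encoded by
the matrix with columns $\bp_1, \bp_2 - \bp_1,\dots,\bp_k - \bp_{k-1}$.
This is an arbitrary $E \times k$ matrix over $\NN$, and its vector of
row sums is $\bp_k$. The multichain lies in $\ell \qQ_\tau$ if and only
if $\bp_k$ does. Hence $\nabla_\tau(k,\ell)$ counts the $E \times k$
matrices over $\NN$ whose vector of row sums lies in $\ell \qQ_\tau$,
that is,
\begin{equation} \label{eq:nabla}
\nabla_\tau(k,\ell) = \sum_{\ba \in \ell \qQ_\tau \cap \NN^E} \,
\prod_{e \in E} \binom{k+a_e-1}{a_e}.
\end{equation}

\subsection{Polytopes}

For an $n$-dimensional lattice polytope $\qQ \subset \RR^E$, the value
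of the \emph{Ehrhart polynomial} $\Ehr(\qQ,t)$ at a positive integer $m$
is the number of lattice points of $m\qQ$. The \emph{normalized volume}
is $n!$ times the coefficient of $t^n$. A \emph{generalized
permutohedron} is a polytope each edge of which is parallel to the
difference of two standard basis vectors. A Minkowski sum of faces of
the standard simplex has this property, since each edge of a Minkowski
sum is parallel to an edge of a summand.

\section{Basic properties}
\label{sec:basic}

This section gives two independent decompositions of $\qQ_\tau$. The
first yields Theorem~\ref{thm:a} and the second is the key to
Theorem~\ref{thm:c}.

\subsection{A Minkowski sum}

For $A \subseteq E$, let $\bDelta_A \subset \RR^E$ be the convex hull of
the origin and the standard basis vectors indexed by $A$. The
decomposition below is that of \cite[Section~3.2]{AC26}. We verify it
directly, by the familiar greedy argument for polymatroids \cite{Edm70}.

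\begin{proof}[Proof of Theorem~\ref{thm:a}]
We claim that $\qQ_\tau$ equals the lattice polytope
$\mM = \sum_{e \in E} \bDelta_{\uU(e)}$. Let $\iI$ be an order ideal. On
$\bDelta_{\uU(e)}$ the function $\bx(\iI)$ is at most $1$, and it
vanishes if $e \notin \iI$. Thus $\mM \subseteq \qQ_\tau$.

Conversely, let $\bc \in \RR^E$. The maximum of $\bc \cdot \bx$ on
$\bDelta_{\uU(e)}$ is $m_e = \max(0, \max_{f \ge e} c_f)$, and
$\iI_s = \{e : m_e > s\}$ is an order ideal for every $s \ge 0$. For
$\bx \in \qQ_\tau$ we get
\[ \bc \cdot \bx \le \sum_{e \in E} m_e x_e =
   \int_0^\infty \bx(\iI_s) \, ds \le \int_0^\infty |\iI_s| \, ds =
   \sum_{e \in E} m_e = \max_{\by \in \mM} \bc \cdot \by. \]
No hyperplane separates $\bx$ strictly from $\mM$, so $\bx \in \mM$ and
the claim follows.

Since $[0,1]^E \subseteq \qQ_\tau$, the dimension is $n$. Adjoining the
coordinate $x_0 = n - \bx(E)$ is a unimodular equivalence of $\RR^E$
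with a hyperplane in $\RR^{E \sqcup \{0\}}$. It takes $\mM$ to the
Minkowski sum of the faces of the standard simplex indexed by the sets
$\uU(e) \sqcup \{0\}$, which is a generalized permutohedron.
\end{proof}

\subsection{Reduction to chains}

We denote by $[\qQ]$ the indicator function of a set
$\qQ \subseteq \RR^E$.

\begin{lemma} \label{lem:split}
Let $a, b$ be incomparable in $\tau$. Let $\tau_1$, $\tau_2$ and
$\tau_3$ be the preorders generated by $\tau$ together with $a \le b$,
with $b \le a$ and with both relations, respectively. Then
\begin{equation} \label{eq:split}
[\qQ_\tau] = [\qQ_{\tau_1}] + [\qQ_{\tau_2}] - [\qQ_{\tau_3}].
\end{equation}
Consequently, for every preorder $\tau$ on $E$, the function
$[\qQ_\tau]$ is an integer linear combination of the functions
$[\qQ_\sigma]$ for chains $\sigma$ on $E$.
\end{lemma}

\begin{proof}
The order ideals of $\tau_3$ are those of $\tau$ which contain both or
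neither of $a, b$. Each remaining order ideal of $\tau$ is an order
ideal of exactly one of $\tau_1, \tau_2$: of $\tau_1$ if it contains
$a$, and of $\tau_2$ if it contains $b$. Hence
\[ \qQ_{\tau_1} \cap \qQ_{\tau_2} = \qQ_\tau \qquad \text{and} \qquad
   \qQ_{\tau_1} \cup \qQ_{\tau_2} \subseteq \qQ_{\tau_3}. \]
Suppose that $\bx \in \qQ_{\tau_3}$ lies in neither $\qQ_{\tau_1}$ nor
$\qQ_{\tau_2}$. Then $\bx(\iI) > |\iI|$ and $\bx(\jJ) > |\jJ|$ for some
order ideals $\iI, \jJ$ of $\tau$ with $\iI \cap \{a,b\} = \{a\}$ and
$\jJ \cap \{a,b\} = \{b\}$. But $\iI \cup \jJ$ and $\iI \cap \jJ$ are
order ideals of $\tau_3$, so
\[ \bx(\iI) + \bx(\jJ) = \bx(\iI \cup \jJ) + \bx(\iI \cap \jJ) \le
   |\iI \cup \jJ| + |\iI \cap \jJ| = |\iI| + |\jJ|, \]
a contradiction. Thus $\qQ_{\tau_1} \cup \qQ_{\tau_2} = \qQ_{\tau_3}$,
which gives~(\ref{eq:split}). The last assertion follows by induction,
since each $\tau_i$ has fewer incomparable pairs than $\tau$.
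\end{proof}

\begin{example} \rm
Let $\tau$ be the poset on $\{a,b,c\}$ with cover relations $c < a$ and
$c < b$. Then $\tau_1, \tau_2, \tau_3$ are chains, whose polytopes have
$14$, $14$ and $16$ lattice points, and $|P_\tau| = 14 + 14 - 16 = 12$.
\qed
\end{example}

\section{Ehrhart theory}
\label{sec:Ehrhart}

This section proves Theorem~\ref{thm:c} and then specializes it to
obtain Theorem~\ref{thm:b}.

\subsection{Binary matrices}

\begin{proposition} \label{prop:binary}
We have $\nabla_\tau(k,\ell) = |\bB_\tau(k,\ell)|$ for every preorder
$\tau$ and all positive integers $k, \ell$.
\end{proposition}

\begin{proof}
By Section~\ref{sec:multichains}, each side counts the matrices, in a
set which does not depend on $\tau$, whose vector $\ba$ of row sums lies
in $\ell \qQ_\tau$. Each side is therefore a finite sum
\[ \sum_{\ba \in \NN^E, \ \ba(E) \le \ell n} w(\ba) \,
   [\qQ_\tau](\ba/\ell) \]
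with weights $w(\ba)$ independent of $\tau$. Such a sum is linear in
$[\qQ_\tau]$, so by Lemma~\ref{lem:split} we may assume that $\tau$ is a
chain.

The order ideals of a chain are nested. We may thus take $E = [n]$, with
the nonempty order ideals being the sets $[s]$ for $s$ in some
$S \subseteq [n]$, where $n \in S$. Reading an $n \times k$ matrix row
by row, we see that $\nabla_\tau(k,\ell)$ counts the sequences
$(d_1,\dots,d_{kn}) \in \NN^{kn}$ such that
\begin{equation} \label{eq:partial}
d_1 + d_2 + \cdots + d_{ks} \le \ell s
\end{equation}
for all $s \in S$. The sequences which satisfy~(\ref{eq:partial}) for
$s=n$ correspond bijectively to the words with $kn$ zeros and $\ell n$
ones, by the stars and bars rule
\[ (d_1,\dots,d_{kn}) \ \longmapsto \ 1^{d_1} \, 0 \, 1^{d_2} \, 0
   \cdots 1^{d_{kn}} \, 0 \, 1^{\ell n - (d_1 + \cdots + d_{kn})}. \]
The $(ks)$th zero of this word is in position
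$ks + d_1 + \cdots + d_{ks}$. So~(\ref{eq:partial}) says that the first
$(k+\ell)s$ letters include at least $ks$ zeros or, equivalently, at
most $\ell s$ ones. Now write the word, row by row, in an
$n \times (k+\ell)$ matrix. Then~(\ref{eq:partial}) says that the first
$s$ rows contain at most $\ell s$ ones. This holds for all $s \in S$
exactly when the matrix belongs to $\bB_\tau(k,\ell)$.
\end{proof}

\begin{example} \rm
For the chain $1 < 2 < 3$ and $(k,\ell) = (2,1)$, the multichain
$(0,0,1) \le (0,1,2)$ is transformed as follows:
\[ \begin{pmatrix} 0 & 0 \\ 0 & 1 \\ 1 & 1 \end{pmatrix}
   \ \longmapsto \ (0,0,0,1,1,1) \ \longmapsto \ 000101010
   \ \longmapsto \
   \begin{pmatrix} 0 & 0 & 0 \\ 1 & 0 & 1 \\ 0 & 1 & 0 \end{pmatrix}. \]
\end{example}

\subsection{Ehrhart-Zeta duality}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
By Proposition~\ref{prop:binary}, only the middle equality remains.
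Consider an $E \times (k+\ell)$ matrix with $\ell n$ ones and $kn$
zeros. Let $\iI$ be an order ideal of $\tau$, with complement $\jJ$. If
the rows in $\iI$ contain $r$ ones, then the number of zeros in the rows
in $\jJ$ is
\[ (k+\ell)|\jJ| - (\ell n - r) = k|\jJ| + (r - \ell|\iI|). \]
This is at most $k|\jJ|$ if and only if $r \le \ell|\iI|$. As $\jJ$
ranges over all order ideals of $\tau^\ast$, exchanging zeros and ones
is a bijection from $\bB_\tau(k,\ell)$ to $\bB_{\tau^\ast}(\ell,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
For every positive integer $m$, Theorem~\ref{thm:c} gives
\[ \Ehr(\qQ_\tau, m) = \nabla_\tau(1,m) = \nabla_{\tau^\ast}(m,1) =
   \zZ(P_{\tau^\ast}, m+1). \]
This proves part (b) and, by~(\ref{eq:nabla}), Equation~(\ref{eq:ehr}).
The case $m=1$ reads $|P_\tau| = |P_{\tau^\ast}|$.

The summand of~(\ref{eq:ehr}) has degree $\ba(E) \le n$. Extracting the
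coefficient of $t^n$ shows that the normalized volume is
\[ \sum_{\ba \in P_{\tau^\ast}, \ \ba(E) = n} \,
   \frac{n!}{\prod_{e \in E} a_e!}. \]
This counts the words in $E^n$ whose vector $\ba$ of letter
multiplicities satisfies $\ba(E \smallsetminus \iI) \le n - |\iI|$, that
is, $\ba(\iI) \ge |\iI|$, for each order ideal $\iI$ of $\tau$.
\end{proof}

\begin{remark} \rm
Setting $k=1$ in Proposition~\ref{prop:binary} and sorting the matrices
by the numbers $a_e$ of zeros in their rows gives
\[ \Ehr(\qQ_\tau, t) = \sum_{\ba \in P_{\tau^\ast}, \ \ba(E) = n} \,
   \prod_{e \in E} \binom{t+1}{a_e}. \]
This is the formula of Thawinrak \cite[Corollary~3.1]{Tha26} mentioned
in the introduction. By \cite[Section~7]{AC26}, it is equivalent to the
descent interpretation of the $h^\ast$-polynomial of $\qQ_\tau$
conjectured in \cite{AC26} and proven in \cite{Tha26}.
\qed
\end{remark}

\begin{remark} \rm
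The proof of Theorem~\ref{thm:c} uses only that $\ell|\iI|$ and $k|\iI|$
are additive in $\iI$. One may replace them by $\bu(\iI)$ and
$\bv(\iI)$, for any $\bu, \bv \in \NN^E$, and let row $e$ of the binary
array have $u_e + v_e$ entries. The same steps then give
\[ \sum_{\substack{\bx \in \NN^E \\ \bx(\iI) \le \bu(\iI) \ \forall \iI}}
   \prod_{e \in E} \binom{v_e + x_e - 1}{x_e} =
   \sum_{\substack{\by \in \NN^E \\ \by(\jJ) \le \bv(\jJ) \ \forall \jJ}}
   \prod_{e \in E} \binom{u_e + y_e - 1}{y_e}, \]
where $\iI$ and $\jJ$ range over the order ideals of $\tau$ and
$\tau^\ast$, respectively. View a bipartite graph as a poset with one
side below the other, and take $\bv = 0$ on the lower side and
$\bu = 0$, $\bv = 1$ on the upper side. The identity becomes Postnikov's
formula \cite[Theorem~11.3]{Pos09} for Minkowski sums of simplices with
a common vertex, which is the case applied in \cite{AC26}.
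\qed
\end{remark}

\end{document}
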